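\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hnl}{\mathcal{H}_{\mathrm{nl}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nm}{\nabla^{\mu}}
\newcommand{\mt}{\mathrm{t}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\mc}{\mathrm{c}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1.} \textit{#2.}}

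\title[A short justification of the Benjamin-Ono equation]{A short proof of long-time existence and of the Benjamin-Ono approximation for internal water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Paulsen's theorem on the interface between a shallow fluid layer and an infinitely deep one. If the amplitude $\ve$ and the Bond number $\bo$ satisfy $\ve^2\leq\bo^{-1}$, the internal water waves equations have a unique solution on a time interval of order $1/\ve$, uniformly in the shallowness parameter $\mu$. For right-moving data, the solution stays within $\mathcal O((\mu+\bo^{-1})t)$ of the solution of the Benjamin-Ono equation.

We write the kinetic energy of both fluids as one variational problem for the stream function, and take as energy the Hessian of the Hamiltonian applied to space-time derivatives. Every term in the energy identity but one is then bounded by a single multilinear estimate, and the last one is removed by two explicit corrections. No symbolic analysis of Dirichlet-Neumann operators and no quasilinearization is needed. The proof also shows that the stability criterion can be dropped from the theorem.
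\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Benjamin-Ono equation}
Long waves of small amplitude, travelling in one direction between a shallow layer and a deep one, are modelled by the Benjamin-Ono (BO) equation \cite{Benjamin,DavisAcrivos,Ono}
\begin{equation}\label{BO}
\partial_t\zeta+\Big(1-\frac{\gamma}{2}\sqrt\mu|\D|\Big)\partial_x\zeta+\frac{3\ve}{2}\zeta\partial_x\zeta=0 .
\end{equation}
The interface is $z=\ve\zeta(t,x)$, the number $\sqrt\mu$ is the depth of the shallow layer divided by the wavelength, and $\gamma\in(0,1)$ is the density ratio. Systematic derivations from the two-fluid Euler equations can be found in \cite{BLS,CGK}.

\subsubsection{Full justification}
To compare \eqref{BO} with the two-fluid equations, one must solve the latter up to times of order $1/\ve$. They are ill-posed without surface tension \cite{ITT}. Surface tension restores energy estimates \cite{ITT,ShatahZeng}, but it has to be small if it is not to appear in \eqref{BO}. Ohi and Iguchi \cite{OhiIguchi} studied the BO limit on a shorter time interval. Lannes \cite{Lannes13} reached the long time scale for two layers of finite depth, under a stability criterion. Paulsen \cite{Paulsen} extended that method to an infinitely deep layer, assuming $\ve^2\leq\bo^{-1}$, and deduced the full justification of \eqref{BO}.

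To our knowledge, \cite{Paulsen} contains the only proof of this result. It inverts and composes the Dirichlet-Neumann operators of the two layers, computes the symbols of these compositions with a pseudo-differential calculus of limited smoothness, and then quasilinearizes and symmetrizes the system, referring to \cite{Lannes13} for several estimates. \emph{The purpose of this paper is to prove the same theorem without any of these steps.} Our tools are the Lax-Milgram lemma, Cauchy's inequalities, and standard product and interpolation estimates. We use no result from \cite{Lannes13} or \cite{Paulsen}.

Several ideas are borrowed. The Hamiltonian structure is due to Zakharov \cite{Zakharov} and, for two fluids, to Benjamin and Bridges \cite{BB}. Symmetrizing with the Hessian of a conserved quantity is classical for conservation laws \cite{FL}. Time derivatives were used against surface tension by Rousset and Tzvetkov \cite{RT}, and later in \cite{Lannes13,SWX,Paulsen}. Analytic dependence on the boundary was combined with invariance to obtain high-order estimates for capillary drops in \cite{BG,GP}. The smoothing extension \eqref{ext} is in the spirit of \cite{Lannes05}, and the Rellich-type estimate \eqref{K Rellich} is a relative of \cite[Proposition 3.30]{LannesBook}. What we add is the observation that, when $\ve^2\leq\bo^{-1}$, these soft arguments reach the time scale $1/\ve$ except for one explicit cubic term, together with the treatment of that term.

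\subsection{The governing equations}
We use the dimensionless form of \cite{Paulsen}. With $\eta=\ve\zeta$, the fluids occupy $\Omega^+=\{-1<z<\eta\}$ and $\Omega^-=\{z>\eta\}$. Given $\psi$, the potentials $\Phi^\pm$, with traces $\psi^\pm$ on $z=\eta$, are the finite energy solutions of
\begin{equation}\label{transmission}
\begin{cases}
(\mu\partial_x^2+\partial_z^2)\Phi^\pm=0\ \text{ in }\Omega^\pm,\qquad \partial_z\Phi^+|_{z=-1}=0,\qquad \psi^+-\gamma\psi^-=\psi,\\
(\partial_z-\mu\partial_x\eta\,\partial_x)\Phi^+=(\partial_z-\mu\partial_x\eta\,\partial_x)\Phi^-\ \text{ on }z=\eta .
\end{cases}
\end{equation}
The common value in the second line is denoted by $\mathcal G_\mu[\eta]\psi$. We set
\[
\underline w^\pm=\partial_z\Phi^\pm|_{z=\eta}=\frac{\mathcal G_\mu[\eta]\psi+\mu\partial_x\eta\,\partial_x\psi^\pm}{1+\mu(\partial_x\eta)^2},\qquad \underline w=\underline w^+-\gamma\underline w^-,
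\]
and
\begin{equation}\label{Q}
Q=\frac12\big((\partial_x\psi^+)^2-\gamma(\partial_x\psi^-)^2\big)-\frac{1+\mu(\partial_x\eta)^2}{2\mu}\big((\underline w^+)^2-\gamma(\underline w^-)^2\big).
\end{equation}
The internal water waves system reads
\begin{equation}\label{IWW}
\begin{cases}
\partial_t\zeta-\frac1\mu\mathcal G_\mu[\ve\zeta]\psi=0,\\[1mm]
\partial_t\psi+\zeta+\ve Q=\dfrac1{\bo}\,\partial_x\Big(\dfrac{\partial_x\zeta}{\sqrt{1+\ve^2\mu(\partial_x\zeta)^2}}\Big).
\end{cases}
\end{equation}

\subsection{Main results}

\begin{Def}[Non-cavitation condition]
We say that $\zeta$ is non-cavitating if, for some $h_{\min}\in(0,1)$,
\begin{equation}\label{noncav}
1+\ve\zeta(x)\geq h_{\min}\quad\text{for all }x\in\R .
\end{equation}
Solutions of \eqref{IWW} are always understood to be non-cavitating.
\end{Def}

\begin{Def}[Energy space]
For $\mathbf U=(\zeta,\psi)$ and $\partial^\alpha=\partial_x^{\alpha_1}\partial_t^{\alpha_2}$, let
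\[
\cE^N(\mathbf U)=|\partial_x\psi|_{H^3}^2+\sum_{|\alpha|\leq N}\Big(|\partial^\alpha\zeta|_{L^2}^2+\frac1{\bo}|\partial_x\partial^\alpha\zeta|_{L^2}^2+\big|\mathfrak P(\partial^\alpha\psi-\ve\underline w\,\partial^\alpha\zeta)\big|_{L^2}^2\Big),
\]
where $\mathfrak P=|\D|(1+\sqrt\mu|\D|)^{-1/2}$. The space $\mathscr E^N_T$ consists of the $\mathbf U$ with $(\zeta,\partial_x\psi)\in C([0,T];H^N\times H^3)$ and $\sup_{[0,T]}\cE^N(\mathbf U)<\infty$. For initial data, the time derivatives are computed from the equations; see \eqref{jets}.
\end{Def}

\begin{thm}\label{Thm 1}
Let $N\geq5$ and $\ve,\mu,\gamma,\bo^{-1}\in(0,1)$ with $\ve^2\leq\bo^{-1}$. Let $\mathbf U_0=(\zeta_0,\psi_0)$ satisfy $\cE^N(\mathbf U_0)<\infty$ and \eqref{noncav}. There is $C=C(\cE^N(\mathbf U_0),h_{\min}^{-1})$, nondecreasing in its arguments and independent of the four parameters, such that for $T=C^{-1}$ the system \eqref{IWW} has a unique solution $\mathbf U\in\mathscr E^N_{T/\ve}$ with datum $\mathbf U_0$. It satisfies
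\[
\sup_{0\leq t\leq T/\ve}\cE^N(\mathbf U(t))\leq C\,\cE^N(\mathbf U_0),
\]
and $(\zeta,\partial_x\psi)\in C([0,T/\ve];H^{N+1}\times H^{N-\frac12})$.
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.7]{Paulsen}, where the data must also satisfy a stability criterion $\mathfrak d(\mathbf U_0)>0$ and $C$ depends on $\mathfrak d(\mathbf U_0)^{-1}$. The criterion can be dropped because, for $\ve^2\leq\bo^{-1}$, the destabilizing terms are of lower order uniformly in the parameters; see \eqref{Garding}. We make no claim about the weaker surface tensions allowed in \cite{Lannes13}.
\end{remark}

To state the approximation result, define the symbols
\[
\mt(\xi)=\frac{\tanh(\sqrt\mu|\xi|)}{\sqrt\mu|\xi|\,\big(1+\gamma\tanh(\sqrt\mu|\xi|)\big)},\qquad \mc(\xi)=\sqrt{\mt(\xi)(1+\bo^{-1}\xi^2)} .
\]

\begin{thm}\label{Thm 2}
In Theorem \ref{Thm 1}, assume that $N\geq6$ and
\begin{equation}\label{right}
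\mt(\D)\partial_x\psi_0=\mc(\D)\zeta_0-\frac\ve4\zeta_0^2 .
\end{equation}
Let $\tilde\mc$ be a real, even, continuous symbol with $|\tilde\mc(\xi)-\mc(\xi)|\leq d\langle\xi\rangle^4$. Then, with a larger $C$ of the same form and $T=C^{-1}$, the problem
\begin{equation}\label{model}
\partial_t\tilde\zeta+\tilde\mc(\D)\partial_x\tilde\zeta+\frac{3\ve}2\tilde\zeta\partial_x\tilde\zeta=0,\qquad\tilde\zeta(0)=\zeta_0,
\end{equation}
has a unique solution in $C([0,T/\ve];H^{N+1})$, and for $0\leq t\leq T/\ve$,
\[
|\zeta-\tilde\zeta|_{L^\infty([0,t];H^{N-6})}\leq C\big(\ve(\ve+\sqrt\mu+\bo^{-1})+d\big)\,t .
\]
\end{thm}

\begin{cor}\label{Cor}
Under the assumptions of Theorem \ref{Thm 2}, the solution $\zeta^{\mathrm{BO}}$ of \eqref{BO} with datum $\zeta_0$ satisfies
\[
|\zeta-\zeta^{\mathrm{BO}}|_{L^\infty([0,t];H^{N-6})}\leq C(\mu+\bo^{-1})\,t,\qquad 0\leq t\leq T/\ve .
\]
The same estimate holds with $\mu+\bo^{-1}$ replaced by
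\begin{itemize}
\item[1.] $\ve(\ve+\sqrt\mu+\bo^{-1})$ for the weakly dispersive Benjamin equation, $\tilde\mc=\mc$;
\item[2.] $\ve^2+\mu+\bo^{-2}$ for the Benjamin equation, $\tilde\mc=1-\frac\gamma2\sqrt\mu|\xi|+\frac{\xi^2}{2\bo}$;
\item[3.] $(\mu/\mu^-)^{1/2}+\mu+\bo^{-1}$ for the intermediate long wave equation with parameter $\mu^->0$, that is, $\tilde\mc=1-\frac\gamma2\sqrt\mu\big(|\xi|\coth(\sqrt{\mu^-}|\xi|)-1/\sqrt{\mu^-}\big)$.
\end{itemize}
\end{cor}

\begin{remark}
The corresponding estimates in \cite{Paulsen} are in $H^{N-7}$ for $N\geq8$. They are obtained through an auxiliary system of two equations, which we do not need and do not study. The bound stated there for the Benjamin equation has no term $\bo^{-2}$. That term is the error in the expansion of $(1+\bo^{-1}\xi^2)^{1/2}$ and persists as $\ve,\mu\to0$. The two bounds agree when $\bo^{-1}\lesssim\ve+\sqrt\mu$.
\end{remark}

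\subsubsection{Strategy and outline of the proofs}
For $U=(\zeta,v)$ with $v=\partial_x\psi$, the system has the form $\partial_tU+\partial_xS\cH'(U)=0$, where $S$ exchanges the two components. Hence
\[
\langle\partial^\alpha\cH'(U),\partial_t\partial^\alpha U\rangle=0\quad\text{for every }\alpha .
\]
By the chain rule, this is an energy identity whose error terms are derivatives of $\cH$ of order at least three, evaluated on derivatives of $U$ of order at most $|\alpha|$. We must show that they are $\mathcal O(\ve)$.

In Section \ref{Sec K} we bound the derivatives of the kinetic energy, using only half a derivative of the interface in the two roughest arguments. Since $\ve^2\leq\bo^{-1}$, each factor $\ve\zeta$ then contributes $\sqrt\ve$, and all terms of degree at least four are $\mathcal O(\ve)$. The cubic part of $\cH$ is explicit. We show in Section \ref{Sec H} that it is $\mathcal O(\ve)$ as soon as one of its rough arguments is bounded in a slightly stronger norm $|\cdot|_\sharp$. The equation itself gives that bound for every derivative containing $\partial_t$. This leaves a single term, quadratic in $\partial_x^NU$, which is treated in Section \ref{Sec apriori}. The theorems are proved in Sections \ref{Sec Thm1} and \ref{Sec Thm2}. The appendix shows that data of finite energy can be approximated by smooth data.

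\subsection{Definitions and notations}
\begin{itemize}
\item We write $\sigma=\bo^{-1}$, $\delta=\sqrt\mu$, $\nm=(\delta\partial_x,\partial_z)$ and $\Lambda=\langle\D\rangle$. The projection onto the frequencies $|\xi|\leq\kappa$ is $\Pi_\kappa$. A multiplier and its symbol share the same letter. Note that $\mt(\xi)\approx(1+\delta|\xi|)^{-1}$.
\item $C(\cdot)$ is a nondecreasing function of its arguments. Constants may depend on Sobolev indices and orders of differentiation. Unless we say otherwise, they do not depend on $\ve,\mu,\gamma,\sigma$.
\item $\langle\cdot,\cdot\rangle$ is the bilinear $L^2$ pairing. We use it to identify the first derivative of a functional with its gradient, and the second derivative with an operator.
\item $H^{\pm1}_\sigma$ and $H_\delta^{\pm1/2}$ are the Sobolev spaces with weights $(1+\sigma\xi^2)^{\pm1/2}$ and $(1+\delta|\xi|)^{\pm1/2}$. On each of them, multiplication by $a$ has norm $\lesssim|a|_{H^1}$, by the Leibniz rule, interpolation and duality.
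\item The energy space and its dual are
\[
X=H^1_\sigma\times H_\delta^{-1/2},\qquad X_*=H^{-1}_\sigma\times H^{1/2}_\delta .
\]
We put $X^s=\Lambda^{-s}X$, $X^s_*=\Lambda^{-s}X_*$ and $|W|_\sharp=|W|_X+|SW|_{X_*}$.
\item For the pair $(\eta,v)=(\ve\zeta,v)$ we use $Y=H^{1/2}\times H_\delta^{-1/2}$ and $Z^s=H^{s+1}\times\Lambda^{-s}H_\delta^{-1/2}$.
\end{itemize}
The assumption $\ve^2\leq\sigma$ gives $\ve\langle\xi\rangle\leq(1+\sigma\xi^2)^{1/2}$, and hence
\begin{equation}\label{key}
\ve|f|_{H^1}\leq|f|_{H^1_\sigma},\qquad \ve|f|_{H^{1/2}}\leq\sqrt\ve\,|f|_{H^1_\sigma},\qquad \ve|f|_{H^{1/2}}\leq|f|_{H^1_\sigma}^{3/4}|f|_{H^{-1}}^{1/4}.
\end{equation}
Comparing weights in the same way, we have
\begin{equation}\label{sharp}
\sqrt\ve\,|W|_\sharp\lesssim|W|_X,\qquad|W|_\sharp\lesssim|W|_{X^1}.
\end{equation}

\subsubsection{Diffeomorphisms}
Both fluids are straightened at once. Let $\cS=\R\times(-1,\infty)$, and let $\rho=1$ for $z<0$ and $\rho=\gamma$ for $z>0$. Put $\|f\|_{(s)}^2=\int_{-1}^\infty\rho\,|f(\cdot,z)|_{H^s}^2\,dz$. Let $\cV^s$ be the Hilbert space of functions $\Psi$ on $\cS$ that vanish at $z=-1$, with norm $\|\nm\Psi\|_{(s)}$. Integrating $\partial_z\hat\Psi$ and $\delta|\xi|\,\partial_z|\hat\Psi|^2$ over $-1<z<0$ gives
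\begin{equation}\label{trace}
\big|\Lambda^s\Psi|_{z=0}\big|_{H^{1/2}_\delta}\lesssim\|\nm\Psi\|_{(s)} .
\end{equation}

An \emph{extension} of a function $h(x)$ is a Lipschitz function $\varphi$ on $\cS$ with $\varphi|_{z=-1}=0$ and $\varphi|_{z=0}=h$. With $\theta(z)=\min(1,1+z)$, two examples are $\theta h$ and $Eh=\theta e^{-|z|\Lambda}h$. The second satisfies
\begin{equation}\label{ext}
\|\nm Eh\|_{L^2(\cS)}\lesssim|h|_{H^{1/2}},\qquad\sup_z|\nm Eh|_{H^r}\lesssim|h|_{H^{r+1}}\quad(r\in\R).
\end{equation}
If $\varphi$ is a real extension of $\eta$ with $\inf(1+\partial_z\varphi)>0$, then $\Sigma_\varphi(x,z)=(x,z+\varphi)$ is a bi-Lipschitz map of $\cS$ onto itself which sends the two flat layers to $\Omega^\pm$. It transforms the Dirichlet integrand into $P(\nm\varphi)\nm\Psi\cdot\nm\Psi$, where
\[
P(p)=\begin{pmatrix}1+p_2&-p_1\\-p_1&\frac{1+p_1^2}{1+p_2}\end{pmatrix},\qquad\det P=1 .
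\]

\section{Properties of the kinetic energy}\label{Sec K}

We define the kinetic energy by
\begin{equation}\label{def K}
\cK(\eta,v)=\max_{\Psi\in\cV^0}\Big\{\int_\R v\,\Psi(x,\eta(x))\,dx-\frac12\int_{\Omega^+}|\nm\Psi|^2-\frac\gamma2\int_{\Omega^-}|\nm\Psi|^2\Big\}.
\end{equation}
It is quadratic in $v$. Its cubic part will be expressed through the bounded multipliers
\[
\mm_1=1-\gamma\mm_2,\qquad\mm_2=\delta|\D|\mt(\D),\qquad\mm_3=\delta\partial_x\mt(\D),
\]
and the form
\begin{equation}\label{def T}
\cT(h;v_1,v_2)=\int_\R h\Big((\mm_1v_1)(\mm_1v_2)-\gamma(\mm_2v_1)(\mm_2v_2)-(1-\gamma)(\mm_3v_1)(\mm_3v_2)\Big)dx .
\end{equation}

\begin{prop}\label{Prop K}
Let $s\geq\frac32$, let $(\eta,v)\in Z^s$ with $1+\eta\geq h_{\min}$, and write $M=C(h_{\min}^{-1},|(\eta,v)|_{Z^s})$.
\begin{itemize}
\item[1.] Near $(\eta,v)$, the gradient $\cK'$ is a smooth map from $Z^s$ to $H^{s-1}\times\Lambda^{-s}H_\delta^{1/2}$. This map and each of its derivatives are bounded by $M$ at $(\eta,v)$.
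\item[2.] For $k\geq2$ and $y_j\in Z^s$,
\begin{equation}\label{K multi}
|\cK^{(k)}(\eta,v)(y_1,\dots,y_k)|\leq M|y_1|_Y|y_2|_Y\prod_{j\geq3}|y_j|_{Z^s}.
\end{equation}
\item[3.] If $s\geq\frac52$, then for $y$ and $b$ in $H^\infty$,
\begin{equation}\label{K Rellich}
|\cK''(\eta,v)(y,b\partial_xy)|\leq M|b|_{H^2}|y|_Y^2 .
\end{equation}
\item[4.] If $v=\partial_x\psi$, then $\cK'(\eta,v)=(Q,q)$, where $Q$ is given by \eqref{Q} and $-\partial_xq=\frac1\mu\mathcal G_\mu[\eta]\psi$. Moreover $|\underline w|_{H^1}\leq M$.
\item[5.] We have $\cK(0,v)=\frac12\langle v,\mt v\rangle$ and $\partial_\eta\cK(0,v)h=\frac12\cT(h;v,v)$. Moreover $\cK(\eta,\cdot)\geq M^{-1}\cK(0,\cdot)$ and
\begin{equation}\label{T low}
|\cT(h;v_1,v_2)|\lesssim|h|_{H^2}|v_1|_{H_\delta^{-1/2}}|v_2|_{H_\delta^{-1/2}} .
\end{equation}
\end{itemize}
\end{prop}

Put $e(p,g)=\frac12P(p)g\cdot g$. After the change of variables $\Sigma_\varphi$, the number $\cK(\eta,v)$ is the critical value in $\Psi$ of
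\begin{equation}\label{def L}
\langle v,\Psi|_{z=0}\rangle-\int_\cS e(G),\qquad G=(\nm\varphi,\sqrt\rho\,\nm\Psi),
\end{equation}
and the critical point solves
\begin{equation}\label{weak}
\int_\cS\rho\,P(\nm\varphi)\nm\Psi\cdot\nm\Theta=\langle v,\Theta|_{z=0}\rangle\quad\text{for all }\Theta\in\cV^0 .
\end{equation}
We need only one elliptic estimate. We prove it for complex data, so that Cauchy's inequalities take care of all higher derivatives.

\begin{lemma}\label{elliptic}
Let $(\eta_0,v_0)$ and $M$ be as in Proposition \ref{Prop K}. There is a complex ball $B\subset Z^s$ of radius $M^{-1}$ about $(\eta_0,v_0)$ with the following property. For $(\eta,v)\in B$ and $\varphi=\theta\eta_0+E(\eta-\eta_0)$, problem \eqref{weak} has a unique solution $\Psi\in\cV^0$. It is holomorphic from $B$ to $\cV^s$, and
\begin{equation}\label{ell}
\|\nm\Psi\|_{(s)}+\sup_z\sqrt\rho\,|\nm\Psi|_{H^{s-1/2}}\leq M .
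\end{equation}
In particular $\|G\|_{L^\infty}\leq M$, and also $\|\partial_xG\|_{L^\infty}\leq M$ if $s\geq\frac52$.
\end{lemma}

\begin{proof}
Write $p=\nm\varphi$ and $P=P(p)$. At the center of $B$ we have $P\geq M^{-1}$, and $1+p_2$ and $1+p_1^2$ have inverses of norm at most $M$ in the Banach algebra $\mathbb C+L^\infty_zH^s_x$. By \eqref{ext}, on a ball of radius $M^{-1}$ these inverses and $P$ are holomorphic and bounded by $M$ in that algebra, and $\operatorname{Re}P\geq M^{-1}$. This gives uniqueness.

Let $\omega(\xi)=\langle\nu\xi\rangle^s$ with $0<\nu<1$. According to whether $\nu|\xi-\xi'|\leq\langle\nu\xi'\rangle$ or not, we find
\[
|\omega(\xi)-\omega(\xi')|\lesssim|\nu(\xi-\xi')|^{1/2}\omega(\xi')+|\nu(\xi-\xi')|^s .
\]
Since $s>1$ and $|\hat f|_{L^1}\lesssim\nu^{-1/2}|\omega f|_{L^2}$, Young's inequality gives $|[\omega,a]f|_{L^2}\lesssim\nu^{1/2}|a|_{H^s}|\omega f|_{L^2}$. Thus, for $\nu$ small in terms of $M$, the form
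\[
\int_\cS\rho\,\omega(P\nm\Psi)\cdot\overline{\omega\nm\Theta}
\]
is bounded and coercive on $\cV^s$. Apply the Lax-Milgram lemma with the right-hand side $\langle\omega v,\overline{\omega\Theta}|_{z=0}\rangle$, which is bounded by \eqref{trace}. As $\omega^2\cV^s\supset\cV^0$, we get a solution of \eqref{weak} with $\|\nm\Psi\|_{(s)}\leq M$. It is holomorphic because the inversion of operators is.

In each layer, $f_1=\delta\partial_x\Psi$ and $f_2=(P\nm\Psi)_2$ satisfy
\[
\partial_zf_1=\delta\partial_x\partial_z\Psi,\qquad\partial_zf_2=-\delta\partial_x(P\nm\Psi)_1 .
\]
Hence $\sqrt\rho f_j$ is bounded in $L^2_zH^s_x\cap H^1_zH^{s-1}_x$, and so it is bounded and continuous in $z$ with values in $H^{s-1/2}$, up to the boundary of the layer. Finally, $\partial_z\Psi=(1+p_2)(f_2+p_1f_1)/(1+p_1^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop K}]
We use the ball $B$ centered at the given point. The critical value of \eqref{def L} extends $\cK$ holomorphically to $B$.

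\step{1}{The first derivative}
Let $y_1=(h_1,v_1)$, $\varphi_1=Eh_1$, $\Theta\in\cV^0$ and $G_1=(\nm\varphi_1,\sqrt\rho\,\nm\Theta)$. Because $\Psi$ is a critical point,
\begin{equation}\label{dK}
\langle\cK',y_1\rangle=\langle v_1,\Psi|_{z=0}\rangle+\langle v,\Theta|_{z=0}\rangle-\int_\cS e'(G)G_1,
\end{equation}
the terms in $\Theta$ adding up to zero. At real points of $B$, \emph{this holds for any real extension $\varphi_1$ of $h_1$}, since for small $\tau$ we may compute $\cK(\eta+\tau h_1,\cdot)$ with $\Sigma_{\varphi+\tau\varphi_1}$.

Take $\varphi_1=Eh_1$ and $\Theta=0$. The second component of $\cK'$ is $q=\Psi|_{z=0}$, which is controlled by \eqref{trace}. The function $\partial_pe(G)$ is quadratic in $\sqrt\rho\,\nm\Psi$, so it is holomorphic and bounded in $L^1_zH^s_x$. By \eqref{ext} with $r=-s$, the first component of $\cK'$ is holomorphic and bounded in $H^{s-1}$. Point 1 follows from Cauchy's inequalities.

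\step{2}{Higher derivatives}
Let $\Psi_y$ be the derivative of $\Psi$ in the direction $y=(h,v')$. The derivative of $G$ is $G_y=(\nm Eh,\sqrt\rho\,\nm\Psi_y)$. Differentiating \eqref{weak}, we get
\[
\int_\cS\rho P\nm\Psi_y\cdot\nm\Theta=\langle v',\Theta|_{z=0}\rangle-\int_\cS\rho\big(P'(\nm\varphi)\nm Eh\big)\nm\Psi\cdot\nm\Theta .
\]
Take $\Theta=\overline{\Psi_y}$. By \eqref{trace}, \eqref{ext} and the bound on $\|G\|_{L^\infty}$,
\begin{equation}\label{Gy}
\big|\Psi_y|_{z=0}\big|_{H_\delta^{1/2}}+\|G_y\|_{L^2(\cS)}\leq M|y|_Y .
\end{equation}
Differentiating \eqref{dK} with $G_1$ fixed gives
\begin{equation}\label{d2K}
\cK''(y,y_1)=\langle v_1,\Psi_y|_{z=0}\rangle+\langle v',\Theta|_{z=0}\rangle-\int_\cS e''(G)(G_y,G_1).
\end{equation}
With $\varphi_1=Eh_1$ and $\Theta=0$, this shows that $|\cK''(y,y_1)|\leq M|y|_Y|y_1|_Y$ on all of $B$. Cauchy's inequalities for this holomorphic function give \eqref{K multi}.

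\step{3}{Proof of \eqref{K Rellich}}
In \eqref{d2K}, take $y_1=b\partial_xy$, $\varphi_1=b\partial_xEh$ and $\Theta=b\partial_x\Psi_y$. The two boundary terms add up to $-\langle v',(\partial_xb)\Psi_y|_{z=0}\rangle$. Also $|G_1-b\partial_xG_y|\leq|\partial_xb|\,|G_y|$ pointwise, and by the symmetry of $e''$,
\[
\int_\cS e''(G)(G_y,b\partial_xG_y)=-\frac12\int_\cS\partial_x\big(b\,e''(G)\big)(G_y,G_y).
\]
We conclude by \eqref{Gy} and the bound on $\|\partial_xG\|_{L^\infty}$.

\step{4}{Identification of the gradient}
In this step $\Psi$ is the maximizer of \eqref{def K} in the original variables. It satisfies $\nm\cdot\nm\Psi=0$ in $\Omega^\pm$, and its gradient is continuous up to the interface from each side. Define $\Phi^\pm$ by $\partial_x\Phi^\pm=\partial_z\Psi$ and $\partial_z\Phi^\pm=-\mu\partial_x\Psi$. On the interface,
\[
(\partial_z-\mu\partial_x\eta\,\partial_x)\Phi^\pm=-\mu\partial_xq,\qquad(\partial_z-\mu\partial_x\eta\,\partial_x)\Psi|_{\Omega^\pm}=\partial_x\psi^\pm,
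\]
and the natural condition of \eqref{def K} is $\partial_x\psi^+-\gamma\partial_x\psi^-=v$. So $\Phi^\pm$ solve \eqref{transmission} once an additive constant is adjusted. Conversely, the stream function of a finite energy solution of \eqref{transmission} is the maximizer, so that solution is unique up to constants. The bound on $\underline w$ follows from \eqref{ell}.

Given $h\in C_c^\infty(\R)$, let $\chi=h(x)\chi_0(z)$, where $\chi_0\in C_c^\infty(-1,\infty)$ equals $1$ on the range of $\eta$. For $\varphi_1=\chi\circ\Sigma_\varphi$ we have $\Sigma_{\varphi+\tau\varphi_1}=\Sigma_{\tau\chi}\circ\Sigma_\varphi$. In the original variables, \eqref{dK} thus becomes
\[
\partial_\eta\cK\,h=-\frac12\Big(\int_{\Omega^+}+\gamma\int_{\Omega^-}\Big)J\cdot\nm\chi,\qquad J=\big(-2\delta\,\partial_x\Psi\,\partial_z\Psi,\ \mu(\partial_x\Psi)^2-(\partial_z\Psi)^2\big).
\]
In $\Omega^\pm$ we have $\nm\cdot J=0$, and on the two sides of the interface
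\[
-J\cdot(-\delta\partial_x\eta,1)=(\partial_x\psi^\pm)^2-\mu^{-1}\big(1+\mu(\partial_x\eta)^2\big)(\underline w^\pm)^2 .
\]
The divergence theorem gives $\partial_\eta\cK=Q$.

\step{5}{The flat interface}
For $\eta=0$, the maximizer is $\frac{\sinh(\delta(1+z)|\D|)}{\sinh(\delta|\D|)}q$ below the interface and $e^{-\delta z|\D|}q$ above it. Hence $q=\mt v$, $\partial_x\psi^+=\mm_1v$, $\partial_x\psi^-=-\mm_2v$ and $\underline w^\pm=-\delta\mm_3v$, which gives the two formulas of point 5. The lower bound follows by using $P\leq M$ in \eqref{def L} and maximizing. Finally, at $\eta=0$, formula \eqref{dK} gives
\[
|\cT(h;v,v)|\lesssim\|\nm Eh\|_{L^\infty}\|\nm\Psi\|_{(0)}^2\lesssim|h|_{H^2}|v|^2_{H_\delta^{-1/2}},
\]
and \eqref{T low} follows by polarization.
\end{proof}

\section{Properties of the Hamiltonian}\label{Sec H}

For $U=(\zeta,v)$, let
\[
\cH(U)=\mathcal P(\zeta)+\cK(\ve\zeta,v),\qquad\mathcal P(\zeta)=\int_\R\Big(\frac{\zeta^2}2+\frac\sigma{\ve^2\mu}\big(\sqrt{1+\ve^2\mu(\partial_x\zeta)^2}-1\big)\Big)dx .
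\]
We split $\cH=\cH_2+\Hnl$, where $\cH_2(U)=\frac12|\zeta|^2_{H^1_\sigma}+\frac12\langle v,\mt v\rangle\approx|U|_X^2$. By point 4 of Proposition \ref{Prop K}, system \eqref{IWW} is equivalent to
\begin{equation}\label{Ham}
\partial_tU+\partial_xS\cH'(U)=0 .
\end{equation}
Indeed, $\psi$ is recovered from $\psi_0$ by integrating the second equation of \eqref{IWW} in time.

For fixed parameters, $X^s=H^{s+1}\times H^{s-1/2}$ and $X_*^s=H^{s-1}\times H^{s+1/2}$. By point 1 of the same proposition, on non-cavitating states and for $s\geq\frac32$,
\begin{equation}\label{mapping}
\cH':X^s\to X^s_*\ \text{ is smooth},\qquad\partial_xS:X_*^s\to X^{s-3/2}\ \text{ is bounded}.
\end{equation}
The derivatives of $\cH'$ are bounded on bounded sets satisfying \eqref{noncav}. The next result collects the estimates that are uniform in the parameters.

\begin{prop}\label{Prop H}
Let $U\in X^2$ satisfy \eqref{noncav}, and write $M=C(h_{\min}^{-1},|U|_{X^2})$. Let $W=(\zeta',v')$, $W_j=(\zeta_j,v_j)$ and $b$ belong to $H^\infty$.
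\begin{itemize}
\item[1.] For $k\geq2$,
\begin{align}
|\Hnl^{(k)}(U)(W_1,\dots,W_k)|&\leq\ve M|W_1|_X|W_2|_\sharp\prod_{j\geq3}|W_j|_{X^2},\label{H small}\\
|\cH^{(k)}(U)(W_1,\dots,W_k)|&\leq M|W_1|_X|W_2|_X\prod_{j\geq3}|W_j|_{X^2}.\label{H multi}
\end{align}
\item[2.] There holds
\begin{equation}\label{H cubic}
\big|\tfrac12\cH'''(U)(W,W,W_3)-\ve\cT(\zeta';v_3,v')\big|\leq\ve M|W|_X^2|W_3|_{X^2}.
\end{equation}
\item[3.] There holds
\begin{equation}\label{Garding}
\cH''(U)(W,W)\geq M^{-1}|W|_X^2-M|\zeta'|_{H^{-1}}^2 .
\end{equation}
\item[4.] If $U\in X^3$, then
\begin{equation}\label{H Rellich}
|\cH''(U)(W,\partial_x(bW))|\leq C(h_{\min}^{-1},|U|_{X^3})\,|b|_{H^2}|W|_X^2 .
\end{equation}
\end{itemize}
\end{prop}

By \eqref{H multi}, the forms $\cH^{(k)}(U)$ extend by density, and the extensions depend continuously on $U\in X^2$.

\begin{proof}
By Taylor's formula in $\eta$, we have $\Hnl(U)=\frac\ve2\cT(\zeta;v,v)+\mathcal R(U)$, where
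\[
\mathcal R(U)=\mathcal P(\zeta)-\tfrac12|\zeta|_{H^1_\sigma}^2+\cK_{\rm r}(\ve\zeta,v),\qquad\cK_{\rm r}(\eta,v)=\cK(\eta,v)-\cK(0,v)-\partial_\eta\cK(0,v)\eta .
\]

\step{1}{Terms of degree at least four}
We claim that for $k\geq2$,
\begin{equation}\label{quartic}
|\mathcal R^{(k)}(U)(W_1,\dots,W_k)|\leq\ve M|W_1|_X|W_2|_X\prod_{j\geq3}|W_j|_{X^2}.
\end{equation}
For the potential energy, this follows from
\begin{equation}\label{d2P}
\mathcal P''(\zeta)(\zeta_1,\zeta_2)=\int_\R\Big(\zeta_1\zeta_2+\sigma\big(1+\ve^2\mu(\partial_x\zeta)^2\big)^{-3/2}\partial_x\zeta_1\partial_x\zeta_2\Big)dx .
\end{equation}
For $\cK_{\rm r}$, split each argument into $(\ve\zeta_j,0)+(0,v_j)$, and consider a term with $i$ arguments of the first kind. If $i\geq2$, it equals the same derivative of $\cK$. If $i=0$ or $1$, Taylor's formula writes it as an integral over $\tau\in[0,1]$ of a derivative of $\cK$ at $(\tau\ve\zeta,v)$ with $2-i$ additional arguments $(\ve\zeta,0)$. In every case at least two arguments are of the first kind. By \eqref{key},
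\[
|(\ve\zeta',0)|_Y\leq\sqrt\ve\,|W|_X,\qquad|(\ve\zeta',0)|_{Z^{3/2}}\leq\sqrt\ve\,|W|_{X^2}.
\]
So \eqref{K multi} with $s=\frac32$ gives \eqref{quartic}.

\step{2}{The cubic term}
The third derivative of $\frac12\cT(\zeta;v,v)$ is
\[
\cT(\zeta_3;v_1,v_2)+\cT(\zeta_1;v_3,v_2)+\cT(\zeta_2;v_3,v_1),
\]
and its second derivative is obtained by taking $W_3=U$. The first term is bounded by \eqref{T low}. For the other two, \eqref{def T} and the boundedness of the $\mm_j$ give
\[
|\cT(\zeta_1;v_3,v_2)|\lesssim|v_3|_{H^1}|\zeta_1|_{H^1_\sigma}|v_2|_{H_\sigma^{-1}},\qquad|\cT(\zeta_2;v_3,v_1)|\lesssim|v_3|_{H^1}|\zeta_2|_{H_\delta^{1/2}}|v_1|_{H_\delta^{-1/2}} .
\]
Both are $\lesssim|W_3|_{X^2}|W_1|_X|SW_2|_{X_*}$. Together with \eqref{quartic}, this proves \eqref{H small} and \eqref{H cubic}. Estimate \eqref{H multi} follows from \eqref{H small} and \eqref{sharp}.

\step{3}{Proof of \eqref{Garding} and \eqref{H Rellich}}
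By \eqref{K multi},
\[
\cH''(U)(W,W)\geq\mathcal P''(\zeta)(\zeta',\zeta')+2\cK(\ve\zeta,v')-M\ve|\zeta'|_{H^{1/2}}|W|_X .
\]
The first two terms add up to at least $M^{-1}|W|_X^2$. By \eqref{key}, the last one is at most $M|W|_X^{7/4}|\zeta'|_{H^{-1}}^{1/4}$ in size, and Young's inequality gives \eqref{Garding}. In \eqref{H Rellich}, the part $(\partial_xb)W$ is covered by \eqref{H multi}. For the part $b\partial_xW$, use \eqref{K Rellich} and integrate by parts in \eqref{d2P}.
\end{proof}

\section{A priori estimates}\label{Sec apriori}

We treat \eqref{Ham} together with its Galerkin approximation:
\begin{equation}\label{Gal}
\partial_tU+\Pi\,\partial_xS\cH'(U)=0,\qquad\Pi=\mathrm{Id}\ \text{ or }\ \Pi=\Pi_\kappa .
\end{equation}
Set $\lambda=\ve$ in the first case and $\lambda=1$ in the second. No constant in this section depends on $\kappa$. A solution is \emph{smooth} if it is $C^\infty$ in time with values in every $X^s$. At each time, let
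\[
\|U\|_n^2=\sum_{|\alpha|\leq n}|\partial^\alpha U|_X^2 .
\]

\begin{prop}\label{Prop apriori}
Let $N\geq5$ and $R>0$. There are $L$ and $T^{-1}$ of the form $C(R,h_{\min}^{-1})$ with the following property. Let $U$ be a smooth solution of \eqref{Gal} on $[0,t_*]$, where $\lambda t_*\leq T$, such that $\|U(0)\|_N\leq R$ and $\zeta(0)$ satisfies \eqref{noncav}. Then on $[0,t_*]$,
\[
\|U\|_N\leq L\|U(0)\|_N,\qquad1+\ve\zeta\geq h_{\min}/2 .
\]
Moreover $\|U\|_n\leq C(\|U(0)\|_n,R,h_{\min}^{-1},t_*)$ for every $n>N$.
\end{prop}

The proof rests on the next lemma, in which $M_j=C(h_{\min}^{-1},\|U(t)\|_j)$.

\begin{lemma}\label{energy}
Let $n\geq5$, and let $U$ be a smooth solution of \eqref{Gal} with $1+\ve\zeta\geq h_{\min}/2$. There are functions $F(t)$ and $\mathsf E(t)$ such that
\begin{gather}
F\approx\|U\|_{n-1}^2,\qquad M_{n-1}^{-1}\|U\|_n^2-M_{n-1}\|U\|_{n-1}^2\leq\mathsf E\leq M_{n-1}\|U\|_n^2,\label{equiv}\\
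\Big|\frac{dF}{dt}\Big|+\Big|\frac{d\mathsf E}{dt}\Big|\leq\lambda M_{\max(n-1,5)}\|U\|_n^2 .\label{growth}
\end{gather}
\end{lemma}

\begin{proof}
We write $\mathcal O(a)$ for a quantity bounded by $aM_{\max(n-1,5)}\|U\|_n^2$.

\step{1}{The chain rule}
For $\alpha\neq0$,
\begin{equation}\label{chain}
\partial^\alpha\cH'(U)=\cH''(U)\partial^\alpha U+R_\alpha ,
\end{equation}
where $R_\alpha$ is a linear combination of terms
\begin{equation}\label{terms}
\Hnl^{(k+1)}(U)(\,\cdot\,,\partial^{\beta_1}U,\dots,\partial^{\beta_k}U),\qquad k\geq2,\quad\beta_j\neq0,\quad\textstyle\sum_j\beta_j=\alpha .
\end{equation}
We always list the longest multi-index first. The others have length at most $\lfloor|\alpha|/2\rfloor$ and are estimated in $X^2$. This is where $n\geq5$ is used, since
\begin{equation}\label{count}
\lfloor n/2\rfloor+2\leq n-1,\qquad\lfloor(n+1)/2\rfloor+2\leq\max(n-1,5).
\end{equation}
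For $|\alpha|\leq n$, estimates \eqref{H small} and \eqref{H multi} therefore give $|R_\alpha|_{X_*}\leq M_{n-1}\|U\|_{n-1}$ and
\begin{equation}\label{grad}
|\partial^\alpha\cH'(U)|_{X_*}\leq M_{n-1}\|U\|_{|\alpha|},\qquad|\langle\partial^\alpha\Hnl'(U),W\rangle|\leq\ve M_{n-1}\|U\|_{|\alpha|}|W|_\sharp .
\end{equation}
For $\alpha=0$ we use $\cH'(U)=\int_0^1\cH''(\tau U)U\,d\tau$, and the same formula for $\Hnl$.

\step{2}{Two consequences of the equation}
Since $\Pi\partial_xS$ is skew-symmetric,
\begin{equation}\label{orth}
\langle\partial^\alpha\cH'(U),\partial_t\partial^\alpha U\rangle=0 .
\end{equation}
We also have
\begin{equation}\label{good}
|\partial^\beta U|_\sharp\leq M_{n-1}\|U\|_n\qquad\text{if }|\beta|\leq n\text{ and }\partial^\beta\neq\partial_x^n .
\end{equation}
For $\partial^\beta=\partial_x^j$ with $j<n$, this follows from \eqref{sharp}. For $\partial^\beta=\partial_t\partial^{\beta'}$, the equation gives $S\partial^\beta U=-\Pi\partial_x\partial^{\beta'}\cH'(U)$, which is bounded in $X_*$ by \eqref{grad}.

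\step{3}{The lower order energy}
Let $F=\sum_{|\beta|\leq n-1}\cH_2(\partial^\beta U)$. By \eqref{orth}, \eqref{grad} and \eqref{good},
\[
\frac{dF}{dt}=-\sum_{|\beta|\leq n-1}\langle\partial^\beta\Hnl'(U),\partial_t\partial^\beta U\rangle=\mathcal O(\ve).
\]

\step{4}{The top order energy}
For $|\alpha|=n$ and $W=\partial^\alpha U$, let
\[
\mathsf E_\alpha=\tfrac12\cH''(U)(W,W)+\langle R_\alpha,W\rangle .
\]
By \eqref{chain} and \eqref{orth}, the terms containing $\partial_tW$ cancel in its time derivative:
\begin{equation}\label{identity}
\frac{d\mathsf E_\alpha}{dt}=\tfrac12\Hnl'''(U)(W,W,\partial_tU)+\langle\partial_tR_\alpha,W\rangle .
\end{equation}
Here $\partial_tR_\alpha$ is a combination of terms \eqref{terms} of total order $n+1$. A derivative of order $n$ appears in them only when $\partial_t$ falls on a derivative of order $n-1$, so it is never $\partial_x^n$. Hence $\langle\partial_tR_\alpha,W\rangle=\mathcal O(\ve)$, by \eqref{H small}, \eqref{count} and \eqref{good}. In the same way, the first term on the right of \eqref{identity} is $\mathcal O(\ve)$ unless $W=\partial_x^nU$. That remaining term is $\mathcal O(1)$ by \eqref{H multi}. When $\lambda=1$, we thus obtain \eqref{growth} with $\mathsf E=\sum_{|\alpha|=n}\mathsf E_\alpha$.

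\step{5}{The remaining term}
Now let $\Pi=\mathrm{Id}$ and $W=\partial_x^nU=(\zeta_n,v_n)$. By \eqref{H cubic}, the remaining term is $\ve\cT(\zeta_n;\partial_tv,v_n)+\mathcal O(\ve)$. The symbols $\mm_1-\frac1{1+\gamma}$ and $\mm_2-\frac1{1+\gamma}$ are bounded by a multiple of $e^{-2\delta|\xi|}$, so they map $H_\delta^{-1/2}$ to $L^2$ uniformly. With
\[
b_1=\frac{\mm_1v-\gamma\mm_2v}{1+\gamma},\qquad b_2=-(1-\gamma)\mm_3v,
\]
we deduce that
\begin{equation}\label{two terms}
\cT(\zeta_n;\partial_tv,v_n)=\int_\R(\partial_tb_1)\zeta_nv_n+\delta\int_\R(\partial_tb_2)\zeta_n\,\partial_x\mt v_n+\mathcal O(1).
\end{equation}
We show that both integrals are time derivatives up to $\mathcal O(1)$.

The equation gives $\partial_t(\zeta_nv_n)=-W\cdot\partial_x\big(\cH''(U)W+R_{(n,0)}\big)$. Therefore
\[
\int_\R(\partial_tb_1)\zeta_nv_n=\frac d{dt}\int_\R b_1\zeta_nv_n-\cH''(U)\big(W,\partial_x(b_1W)\big)+\langle\partial_xR_{(n,0)},b_1W\rangle .
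\]
The second term on the right is $\mathcal O(1)$ by \eqref{H Rellich}. So is the third, by \eqref{H multi} and \eqref{count}.

Next, the first equation of \eqref{Ham} gives $\partial_x\mt v_n=-\partial_t\zeta_n-\partial_xf$, where $f$ is the second component of $\partial_x^n\Hnl'(U)$. By \eqref{grad} and \eqref{sharp},
\[
|f|_{H_\delta^{1/2}}\leq\sqrt\ve\,M_{n-1}\|U\|_n,\qquad\sqrt\ve\,|\zeta_n|_{H_\delta^{1/2}}\lesssim\|U\|_n .
\]
Since $\delta\partial_x$ maps $H^{1/2}_\delta$ to $H_\delta^{-1/2}$ with norm at most one, $f$ contributes $\mathcal O(1)$. As $|\partial_t^2b_2|_{L^\infty}\lesssim\|U\|_4$, we get
\[
\delta\int_\R(\partial_tb_2)\zeta_n\,\partial_x\mt v_n=-\frac\delta2\frac d{dt}\int_\R(\partial_tb_2)\zeta_n^2+\mathcal O(1).
\]
Thus \eqref{growth} holds with $\lambda=\ve$ for
\[
\mathsf E=\sum_{|\alpha|=n}\mathsf E_\alpha-\ve\int_\R b_1\zeta_nv_n+\frac{\ve\delta}2\int_\R(\partial_tb_2)\zeta_n^2 .
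\]

\step{6}{Proof of \eqref{equiv}}
For $|\alpha|=n$ we have $|\partial^\alpha\zeta|_{H^{-1}}\leq M_{n-1}\|U\|_{n-1}$. This is clear if $\partial^\alpha$ contains $\partial_x$, and otherwise it follows from the equation and \eqref{grad}. By \eqref{Garding} and \eqref{H multi}, the sum of the Hessian terms satisfies \eqref{equiv}. The terms $\langle R_\alpha,\partial^\alpha U\rangle$ are bounded by $M_{n-1}\|U\|_{n-1}\|U\|_n$. By \eqref{key}, the two corrections are bounded by
\[
M_{n-1}\,\ve|\zeta_n|_{H^{1/2}}\|U\|_n\leq M_{n-1}\|U\|_{n-1}^{1/4}\|U\|_n^{7/4}.
\]
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop apriori}]
Fix $A$ with $\|U(0)\|_N<A\leq R+1$. Suppose that $\|U\|_N\leq LA$ and $1+\ve\zeta\geq h_{\min}/2$ on some interval $[0,t_1]\subset[0,t_*]$, and use Lemma \ref{energy} with $n=N$. If $T$ is small in terms of $L$, $R$ and $h_{\min}$, then on this interval
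\[
F\leq F(0)+A^2,\qquad\mathsf E\leq\mathsf E(0)+A^2 .
\]
The first inequality gives $\|U\|_{N-1}\lesssim A$, so that $M_{N-1}\leq C(R,h_{\min}^{-1})$ independently of $L$. The second then gives $\|U\|_N\leq L_0A$, where $1\leq L_0=C(R,h_{\min}^{-1})$. We fix $L=2L_0$. Since $|\ve\partial_t\zeta|_{L^\infty}\lesssim\lambda LA$, we also have $1+\ve\zeta\geq\frac34h_{\min}$ after decreasing $T$. By continuity, both bounds hold on $[0,t_*]$, and we let $A$ decrease to $\|U(0)\|_N$.

For $n>N$, all constants in Lemma \ref{energy} depend only on $\|U\|_{n-1}$ and $h_{\min}$. The last assertion follows by induction and Gr\"onwall's inequality.
\end{proof}

\section{Proof of Theorem \ref{Thm 1}}\label{Sec Thm1}

The Hessian also controls differences of solutions. The constant in the next lemma may depend on the parameters.

\begin{lemma}\label{difference}
For $i=1,2$, let $U^i\in C^1([0,t_*];X^2)$ satisfy \eqref{noncav} and $\partial_tU^i+\partial_xS\cH'(U^i)=f^i$. Then
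\[
\sup_{[0,t_*]}|U^1-U^2|_X\leq C\Big(|U^1(0)-U^2(0)|_X+\sup_{[0,t_*]}|f^1-f^2|_X\Big),
\]
where $C$ depends on $t_*$, $h_{\min}$ and the norms of the $U^i$ in $C^1([0,t_*];X^2)$.
\end{lemma}

\begin{proof}
Let $W=(\zeta',v')=U^1-U^2$, $f=f^1-f^2$ and $A=\int_0^1\cH''(U^2+\tau W)\,d\tau$. Then $\partial_tW+\partial_xSAW=f$. By skew-symmetry and \eqref{H multi},
\[
\frac d{dt}\langle AW,W\rangle=\langle(\partial_tA)W,W\rangle+2\langle AW,f\rangle\leq C\big(|W|_X^2+|f|_X^2\big).
\]
The first component of the equation gives the same bound for $\frac d{dt}|\zeta'|_{H^{-1}}^2$. By \eqref{Garding}, the quantity $\langle AW,W\rangle+C|\zeta'|^2_{H^{-1}}$ is equivalent to $|W|_X^2$, and Gr\"onwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm 1}]
We first compare the two energies, and then construct the solution.

\step{1}{Equivalence of the energies}
We have $|\mathfrak Pf|_{L^2}=|\partial_xf|_{H_\delta^{-1/2}}$ and $|v|_{H^3}\lesssim\|U\|_N$. By \eqref{key},
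\[
|\mathfrak P(\ve\underline w\,\partial^\alpha\zeta)|_{L^2}\leq\ve|\underline w\,\partial^\alpha\zeta|_{H^1}\lesssim|\underline w|_{H^1}|\partial^\alpha\zeta|_{H^1_\sigma}.
\]
Proposition \ref{Prop K} bounds $|\underline w|_{H^1}$ by $M=C(h_{\min}^{-1},|\zeta|_{H^3}+|v|_{H^3})$, which is controlled by either energy. Hence
\[
M^{-1}\|U\|_N^2\leq\cE^N(\mathbf U)\leq M\|U\|_N^2,
\]
and it suffices to prove the theorem for \eqref{Ham} and $\|U\|_N$.

\step{2}{Smooth data}
Let $U_0\in H^\infty$. By \eqref{mapping}, system \eqref{Gal} with $\Pi=\Pi_\kappa$ is an ordinary differential equation in $X^2$. Its solution $U^\kappa$ with datum $U_0$ is smooth, because $U^\kappa-U_0$ has bounded spectrum. By induction on $j$, as $\kappa\to\infty$ the derivative $\partial_t^jU^\kappa(0)$ converges in every $X^s$ to the one computed from \eqref{Ham}. So, by Proposition \ref{Prop apriori} with $\lambda=1$, for large $\kappa$ the $U^\kappa$ exist on an interval whose length depends only on $\|U_0\|_N$ and $h_{\min}$. On that interval, each $\|U^\kappa\|_n$ is bounded uniformly in $\kappa$.

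The $U^\kappa$ solve \eqref{Ham} up to the error $(1-\Pi_\kappa)\partial_xS\cH'(U^\kappa)$, which tends to zero in $X$, uniformly in time. By Lemma \ref{difference} and interpolation, they converge in every $X^s$ to a smooth solution of \eqref{Ham}. Now apply Proposition \ref{Prop apriori} with $\lambda=\ve$. As long as $t\leq T/\ve$, it bounds $\|U\|_N$ from above and $1+\ve\zeta$ from below. We can therefore repeat the local construction with steps of a fixed length until we reach $T/\ve$.

\step{3}{Data of finite energy}
By Proposition \ref{data}, the smooth data $U_0^k=\Pi_kU_0$ converge to $U_0$ in $X^N$, and $\|U_0^k\|_N\to\|U_0\|_N$. For large $k$, Step 2 gives solutions $U^k$ on a common interval $[0,T/\ve]$, with $\|U^k\|_N\leq L\|U_0^k\|_N$ and $1+\ve\zeta^k\geq h_{\min}/4$. By Lemma \ref{difference}, they converge in $X$, uniformly in time, to some $U$.

By interpolation in $t$ and then in $x$, we have $\partial_t^jU^k\to\partial_t^jU$ in $X^{N-j-1/2}$ for $j\leq N-1$, uniformly in time. In particular $U$ solves \eqref{Ham}. By \eqref{chain} and \eqref{H multi}, $\partial_t^{N-1}\cH'(U^k)$ converges uniformly in $X_*$, so $\partial_t^NU^k$ converges uniformly in $X^{-3/2}$. Weak lower semicontinuity now gives
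\[
\|U(t)\|_N\leq L\|U_0\|_N\quad\text{for every }t\in[0,T/\ve].
\]
Finally, $\cH''(U)\partial_xU=-S\partial_tU$ is bounded in $X_*^{N-1/2}$ for fixed parameters. By Lemma \ref{regularity}, $U$ is bounded in $X^{N+1/2}$, and hence continuous in $X^N=H^{N+1}\times H^{N-1/2}$.

\step{4}{Uniqueness}
If $\mathbf U\in\mathscr E^N_{T/\ve}$ is a solution, then $U$ is continuous in $H^N\times H^3\subset X^{7/2}$. By \eqref{mapping}, it is $C^1$ in $X^2$, and Lemma \ref{difference} applies.
\end{proof}

\section{Proof of Theorem \ref{Thm 2} and Corollary \ref{Cor}}\label{Sec Thm2}

\begin{proof}[Proof of Theorem \ref{Thm 2}]
The operator $\tilde\mc(\D)\partial_x$ is skew-adjoint and drops out of all Sobolev estimates. The classical energy method for scalar equations \cite{Kato,ABFS} therefore gives a unique solution $\tilde\zeta\in C([0,T/\ve];H^{N+1})$ of \eqref{model}, with $T^{-1}$ and $\sup_t|\tilde\zeta|_{H^N}$ bounded by $C(|\zeta_0|_{H^N})$. We may assume that $T\leq1$.

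Set $\nu=\ve+\delta+\sigma$ and $u=\mt v$. We write $O_j(a)$ for a function whose $H^j$ norm is at most $Ca$ on $[0,T/\ve]$. By Theorem \ref{Thm 1}, the functions $\zeta$, $\mc\zeta$ and $u$ are $O_N(1)$, and $v=O_{N-1}(1)$. We shall use the symbol bounds
\begin{equation}\label{symbols}
|\mt-1|+|\mm_1-1|+|\mm_2|+|\mm_3|\lesssim\delta|\xi|,\qquad|\mc-1|\lesssim\nu\langle\xi\rangle^2,\qquad\mc+\mc^{-1}\lesssim\langle\xi\rangle .
\end{equation}

\step{1}{Consistency}
Expand $\cK'(\ve\zeta,v)=(Q,q)$ about $(0,v)$ by Taylor's formula, using points 1 and 5 of Proposition \ref{Prop K} with $s=N-1$. With \eqref{def T} and \eqref{symbols}, we find
\[
q=u+\ve\zeta u+O_{N-2}(\ve\nu),\qquad Q=\tfrac12u^2+O_{N-2}(\nu).
\]
Also $\mathcal P'(\zeta)=(1-\sigma\partial_x^2)\zeta+O_{N-2}(\ve^2)$. Applying $\mt$ to the second equation of \eqref{Ham}, we obtain
\begin{equation}\label{consistent}
\partial_t\zeta+\partial_xu+\ve\partial_x(\zeta u)=O_{N-3}(\ve\nu),\qquad\partial_tu+\mc^2\partial_x\zeta+\ve u\partial_xu=O_{N-3}(\ve\nu).
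\end{equation}

\step{2}{The left-moving part}
Let $\ell=u-\mc\zeta+\frac\ve4\zeta^2$. Then $\ell=O_N(1)$, and $\ell(0)=0$ by \eqref{right}. From \eqref{consistent} and $u=\zeta+\ell+O_{N-2}(\nu)$,
\begin{equation}\label{left}
\begin{split}
\partial_t\ell-\mc\partial_x\ell&=\ve\Big(\partial_x(\zeta u)-u\partial_xu-\tfrac12\zeta\partial_xu-\tfrac12\zeta\partial_x\zeta\Big)+O_{N-4}(\ve\nu)\\
&=-\ve\big(\ell+\tfrac12\zeta\big)\partial_x\ell+O_{N-4}(\ve\nu).
\end{split}
\end{equation}
The $H^{N-4}$ energy estimate for this transport equation gives $\ell=O_{N-4}(\ve\nu t)$. In particular, $\ell$ and $u-\zeta$ are $O_{N-4}(\nu)$, and the right-hand side of \eqref{left} is $O_{N-5}(\ve\nu)$.

\step{3}{The right-moving part}
Let $r=\zeta+\frac12\mc^{-1}\ell$. Then $r=O_{N-1}(1)$, $r(0)=\zeta_0$ and $r-\zeta=O_{N-5}(\ve\nu t)$. Moreover,
\begin{align*}
\partial_tr+\mc\partial_xr&=\partial_t\zeta+\partial_xu+\tfrac\ve2\zeta\partial_x\zeta+\tfrac12\mc^{-1}(\partial_t\ell-\mc\partial_x\ell)\\
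&=-\tfrac{3\ve}2r\partial_xr+O_{N-6}(\ve\nu).
\end{align*}
Since $(\tilde\mc-\mc)\partial_xr=O_{N-6}(d)$, the difference $g=r-\tilde\zeta$ solves
\[
\partial_tg+\tilde\mc\,\partial_xg+\tfrac{3\ve}4\partial_x\big((r+\tilde\zeta)g\big)=O_{N-6}(\ve\nu+d),\qquad g(0)=0 .
\]
The $H^{N-6}$ energy estimate gives $g=O_{N-6}((\ve\nu+d)t)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For all $\xi$,
\[
\big|\sqrt{\mt(\xi)}-1+\tfrac\gamma2\delta|\xi|\big|\lesssim\mu\xi^2,\qquad\big|\sqrt{1+\sigma\xi^2}-1-\tfrac12\sigma\xi^2\big|\lesssim\sigma^2\xi^4 .
\]
Hence $d\lesssim\mu+\sigma^2$ for the Benjamin equation, and $d\lesssim\mu+\sigma$ for \eqref{BO}. Since $0\leq x\coth x-x\leq1$ for $x>0$, the symbol in point 3 differs from that of \eqref{BO} by at most $(\mu/\mu^-)^{1/2}$. It remains to note that $\ve\nu\lesssim\ve^2+\mu+\sigma^2\lesssim\mu+\sigma$.
\end{proof}

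\appendix
\section{Data of finite energy}

In this appendix the parameters are fixed, and constants may depend on them. The time derivatives $U_j$ of a non-cavitating datum $U_0$ are defined by
\begin{equation}\label{jets}
U_{j+1}=-\partial_xSB_j,\qquad B_0=\cH'(U_0),\qquad B_j=\cH''(U_0)U_j+R_j\quad(j\geq1).
\end{equation}
Here $R_j$ is the term $R_{(0,j)}$ of \eqref{chain}, with $U_i$ in place of $\partial_t^iU$. It involves only $U_0,\dots,U_{j-1}$. If $j<N$ and $U_i\in X^{N-i}$ for $i\leq j$, then $B_j\in X_*$ is well defined by \eqref{H multi}. By Step 1 in the proof of Theorem \ref{Thm 1}, finite energy means that $U_j\in X^{N-j}$ for $0\leq j\leq N$.

\begin{prop}\label{data}
Let $N\geq5$. A non-cavitating $U_0$ has finite energy if and only if $U_0\in X^{3N/2}$. Moreover $\|U_0\|_N$ is continuous for the topology of $X^{3N/2}$.
\end{prop}

We first note that the Hessian is elliptic.

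\begin{lemma}\label{regularity}
Let $m\geq5$ be an integer, let $U\in X^m$ satisfy \eqref{noncav}, and let $0\leq r\leq m$. If $W\in X$ and $\cH''(U)W\in X_*^r$, then $W\in X^r$, and
\[
|W|_{X^r}\leq C(h_{\min}^{-1},|U|_{X^m})\big(|\cH''(U)W|_{X^r_*}+|W|_X\big).
\]
\end{lemma}

\begin{proof}
By \eqref{Garding}, the operator $A=\cH''(U)+M\Pi_\kappa$ is coercive on $X$ for large $\kappa$. So is $A_\tau=\tau A+(1-\tau)\cH_2''$, uniformly for $\tau\in[0,1]$. For $W\in X^m$, the chain rule, \eqref{H multi} and \eqref{count} give $|[\partial_x^m,A_\tau]W|_{X_*}\leq C|W|_{X^{m-1}}$. By coercivity and interpolation, $|W|_{X^m}\leq C|A_\tau W|_{X^m_*}$. The multiplier $A_0$ is an isomorphism from $X^m$ to $X^m_*$, and by the method of continuity so is $A$. Interpolating with $A^{-1}:X_*\to X$, we see that $A^{-1}:X_*^r\to X^r$ is bounded. The lemma follows because $\Pi_\kappa$ is smoothing.
\end{proof}

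\begin{proof}[Proof of Proposition \ref{data}]
By \eqref{mapping} and induction, $U_0\mapsto U_j$ is continuous from $X^{3N/2}$ to $X^{3(N-j)/2}\subset X^{N-j}$ for $j\leq N$. This proves sufficiency and continuity.

Conversely, let $U_0$ have finite energy. Let $r_j$ be the largest $r\in\frac12\N$ such that $r\leq\frac32(N-j)$ and $U_0,\dots,U_j\in X^r$. Then $r_j\geq N-j$. Suppose that the deficits $\frac32(N-j)-r_j$ do not all vanish, and let $j$ be the last index at which the deficit is largest. Then $j<N$ and $r_{j+1}\geq r_j-1$. Since $B_j\in X_*$ and $\partial_xSB_j=-U_{j+1}$, it follows that $B_j\in X_*^{r_j+1/2}$. We now apply Lemma \ref{regularity} with $m=\lfloor r_0\rfloor\geq5$.

If $j=0$, then $\cH''(U_0)\partial_xU_0=\partial_xB_0\in X_*^{r_0-1/2}$, and so $U_0\in X^{r_0+1/2}$. If $j\geq1$, then $r_0\geq r_{j-1}\geq r_j+\frac32$, and $R_j\in X_*^{r_j+3/2}$ by \eqref{mapping}. Hence $\cH''(U_0)U_j\in X_*^{r_j+1/2}$, and so $U_0,\dots,U_j\in X^{r_j+1/2}$. Both cases contradict the definition of $r_j$. Therefore $r_0=\frac32N$.
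\end{proof}

\end{document}
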